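\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\rrr}{{\mathcal R}}
\newcommand{\vvv}{{\mathcal V}}
\newcommand{\www}{{\mathcal W}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\freq}{freq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Measures and eigenvalues of fusion tilings]{Invariant measures and
eigenvalues of fusion tilings: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 37B50 Secondary: 52C23, 37A25}
\keywords{Fusion, supertile, invariant measures, return vectors,
dynamical spectrum}

\begin{abstract}
We give short proofs of the two characterization theorems in Frank and
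Sadun's theory of fusion tilings. The first describes the invariant
measures by sequences of supertile frequencies. We prove it without an
ergodic theorem and without building a measure from its values on
cylinder sets. The second describes the topological eigenvalues by the
convergence of a series. We prove it without inductions on return vectors:
a suitable choice of control points gives the eigenfunction by a formula,
and conversely an eigenfunction bounds the series by a telescoping one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tiling that is assembled in stages, with small clusters joining to form
larger ones, can be described in two ways. There are the assembly
instructions, and there is the dynamical system obtained by translating
the finished product. One would like to read the properties of the second
from the first. When the instructions are the same at every stage, this is
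a classical subject. Frequencies come from Perron-Frobenius theory, and
eigenvalues come from the criteria of Host \cite{Host} and Solomyak
\cite{Sol}.

Frank and Sadun \cite{FS} introduced fusion rules to allow the
instructions to change from stage to stage. Their paper does not label a
single result as the main one, but its general theory centers on two
characterizations. Theorem 3.4 of \cite{FS} determines the invariant
measures from the transition matrices, and Theorem 4.1 of \cite{FS}
determines the topological eigenvalues from the return vectors. Both have
close relatives in the theory of Bratteli-Vershik systems and tower
systems, which we discuss as the theorems come up.

This paper reproves both theorems at full strength, as Theorems
\ref{measures} and \ref{eigenvalues}. We take only definitions from
\cite{FS}. The statements are theirs, and our contribution is the
simplification of the proofs.

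The existing proofs do their bookkeeping on many levels of the hierarchy
at once. For measures, this means a double limit in one direction and an
additivity argument in the other. For eigenvalues, it means taking apart
and putting together long sums of return vectors. Most of this can be
avoided. An invariant measure is already determined, up to a small
boundary effect, by the position of the origin in one large supertile.
The series in the eigenvalue criterion is controlled by a single
inclusion between sets of return vectors, which involves levels $n$ and
$n+3$ only.

\section{Definitions}

We follow \cite{FS}. As in the two theorems under discussion, tiles are
moved by the translation group $\R^d$.

\subsection{Fusion tilings}

Fix finitely many labelled closed topological disks
$P_0(1),\ldots,P_0(j_0)$ in $\R^d$. Their translates are {\em tiles}. A
{\em patch} is a connected finite collection of tiles with disjoint
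interiors, and we use the same symbol for a patch and for the region that
it covers.

A {\em fusion rule} $\rrr$ lists, for each $n\ge1$, patches
$P_n(1),\ldots,P_n(j_n)$, each with a fixed decomposition into translates
of the patches $P_{n-1}(i)$. A translate of $P_n(i)$ is an
{\em $n$-supertile of type $i$}. Iterating the decompositions divides each
$N$-supertile into $n$-supertiles for $n\le N$. Whenever we say that one
supertile lies in another, we mean that it is a piece of this division.
The number of $n$-supertiles of type $i$ in $P_N(j)$ is the entry
$M_{n,N}(i,j)$ of the {\em transition matrix}.

The space $X^n_\rrr$ consists of the tilings of $\R^d$ by $n$-supertiles
in which every finite collection of $n$-supertiles lies in a common
translate of some $P_N(j)$. We write $X=X^0_\rrr$. Two tilings are close
if, after a small translation, they agree on a large ball $B_r$ about the
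origin.

\medskip
\noindent{\bf Standing assumptions.} As in \cite{FS}, $X$ is nonempty and
has finite local complexity. It is therefore a compact metric space on
which $\R^d$ acts continuously. In Section \ref{dynamics}, tile boundaries
have volume zero. This is tacit in \cite{FS}, where the volume of a
supertile is the sum of the volumes of its pieces.

\subsection{Common assumptions}

The rule is {\em primitive} if for each $n$ some $M_{n,N}$ has only
positive entries. It is {\em strongly primitive} if $M_{n,n+1}$ has only
positive entries for all $n\ge1$.

The rule is {\em recognizable} if the subdivision maps
$X^n_\rrr\to X^{n-1}_\rrr$ are homeomorphisms. We can then speak of the
$n$-supertiles of a tiling $\T\in X$. They are nested from level to level,
they move with $\T$ under translation, and they depend continuously on
$\T$. That is, if $\T_k\to\T$ and $S$ is an $n$-supertile of $\T$, then
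for large $k$ the tiling $\T_k$ has an $n$-supertile $S+\vec v_k$ of the
same type, with $\vec v_k\to0$.

Let $A^{+r}$ be the set of points within distance $r$ of $A$. The rule is
{\em van Hove} if, for every $r$,
$$\beta_n(r)=\max_i\frac{\Vol\big((\partial P_n(i))^{+r}\big)}
{\Vol(P_n(i))}\longrightarrow0\qquad\text{as }n\to\infty.$$

\subsection{Notational conventions}

For a continuous function $f$ on $X$, let $\omega_f(r)$ be the supremum of
$|f(\T)-f(\T')|$ over pairs of tilings that share a patch covering $B_r$.
By uniform continuity, $\omega_f(r)\to0$ as $r\to\infty$. All measures on
$X$ are Borel probability measures, and $\mu(f)$ means $\int f\,d\mu$.

\section{Dynamics of fusion tilings}\label{dynamics}

\subsection{Frequencies}

Let $\mu$ be an invariant measure and $P$ a patch. For a Borel set
$U\subset\R^d$, consider the $\mu$-average number of $\vec v\in U$ with
$P-\vec v\subset\T$. As a function of $U$ this is a locally finite,
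translation-invariant measure, so it is a multiple of volume. The multiple
is the {\em frequency} $\freq_\mu(P)$. In particular, if no tiling admits
two such vectors in $U$, then the set $X_{P,U}$ of tilings that admit one
satisfies
\begin{equation}\label{cylinder}
\mu(X_{P,U})=\freq_\mu(P)\Vol(U),
\end{equation}
which is the definition used in \cite{FS}. For a recognizable rule,
counting the $\vec v$ for which $P_n(i)-\vec v$ is an $n$-supertile of
$\T$ defines the {\em supertile frequency} $\rho^\mu_n(i)$ in the same way.

A non-negative vector $w\in\R^{j_n}$ is {\em volume-normalized} if
$\sum_i w(i)\Vol(P_n(i))=1$. A {\em sequence of well-defined supertile
frequencies} is a sequence $\rho=\{\rho_n\}$ of such vectors with
$\rho_n=M_{n,N}\rho_N$ whenever $n<N$.

\subsection{Invariant measures and fusion tilings}

Descriptions of invariant measures by consistent sequences of vectors are
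classical for Bratteli diagrams \cite{HPS,BKMS}. They have been obtained
for tilings through transverse measures \cite{BBG,CS}, and for Toeplitz
subshifts of amenable groups in \cite{CP}. The proof for fusions in
\cite{FS} applies the pointwise ergodic theorem in one direction. In the
other it defines a set function on cylinders, and then checks convergence
and additivity. The later version in \cite{ILC} passes through ergodic
measures.

We use instead the averaging method of Krylov and Bogolyubov \cite{KB},
together with two standard facts about measures on a compact metric space
\cite{Bill}. Every sequence has a weakly convergent subsequence, and if
$\nu_k\to\mu$ weakly then $\mu(E)\le\liminf\nu_k(E)$ for every open
set $E$.

\begin{thm}[Frank and Sadun]\label{measures}
Suppose that $\rrr$ is primitive, recognizable and van Hove. Then
$\mu\mapsto\rho^\mu$ is a bijection from the invariant measures on $X$
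onto the sequences of well-defined supertile frequencies. For every patch
$P$,
\begin{equation}\label{formula}
\freq_\mu(P)=\lim_{n\to\infty}\sum_{i=1}^{j_n}
\#\big(P\text{ in }P_n(i)\big)\,\rho^\mu_n(i),
\end{equation}
where $\#(P\text{ in }P_n(i))$ is the number of translates of $P$
contained in $P_n(i)$.
\end{thm}

\begin{proof}
Say that $\T$ has {\em $n$-address} $(i,\vec v)$ if $P_n(i)-\vec v$ is an
$n$-supertile of $\T$ with the origin in its interior. A tiling has at
most one $n$-address. For a Borel subset $U$ of the interior of $P_n(i)$,
let $E_n(i,U)$ be the set of tilings with $n$-address in $\{i\}\times U$.
When $U$ is the whole interior we write $E_n(i)$. This set is open, by
recognizability.

Call a measure $\nu$ {\em uniform at level $n$ with weights $w$} if almost
every tiling has an $n$-address and $\nu(E_n(i,U))=w(i)\Vol(U)$ for all
$i$ and $U$.

\begin{lem}\label{uniform}
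If $\nu$ is uniform at level $n$ with weights $w$, then:
\begin{enumerate}
\item[(a)] $w$ is volume-normalized;
\item[(b)] the origin is within $r$ of the boundary of its $n$-supertile
with probability at most $\beta_n(r)$;
\item[(c)] $\nu$ is uniform at each level $m<n$, with weights $M_{m,n}w$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of lemma]
Up to a null set the sets $E_n(i)$ partition $X$, which gives (a). The
probability in (b) is at most
$\sum_iw(i)\Vol((\partial P_n(i))^{+r})\le\beta_n(r)$. For (c), almost
every tiling has an $m$-address because boundaries have volume zero. Up to
a null set, $E_m(k,U)$ is the disjoint union of the sets
$E_n(i,U+\vec z)$, one for each $i$ and each of the $M_{m,n}(k,i)$
supertiles $P_m(k)+\vec z$ in $P_n(i)$.
\end{proof}

By the definition of $\rho^\mu$, and since boundaries have volume zero, an
invariant measure $\mu$ is uniform at every level $n$ with weights
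$\rho^\mu_n$. Parts (a) and (c) show that $\rho^\mu$ is a sequence of
well-defined supertile frequencies.

By primitivity, we can fix for each $n$ and $i$ a tiling $\T_{n,i}\in X$
that has $P_n(i)$ as an $n$-supertile. Given any sequence $\rho$ of
well-defined supertile frequencies, define measures $\nu_n^\rho$ by
$$\nu^\rho_n(f)=\sum_i\rho_n(i)\int_{P_n(i)}f(\T_{n,i}-\vec v)\,d\vec v.$$
For $\vec v$ in the interior of $P_n(i)$, the tiling $\T_{n,i}-\vec v$ has
$n$-address $(i,\vec v)$. So $\nu^\rho_n$ is uniform at level $n$ with
weights $\rho_n$.

\smallskip
{\em Injectivity.} Let $\mu$ be invariant and let $\rho=\rho^\mu$.
Replacing each tiling of $n$-address $(i,\vec v)$ by $\T_{n,i}-\vec v$
carries $\mu$ to $\nu^\rho_n$. The replacement does not change the
$n$-supertile at the origin, so (b) gives
$$|\mu(f)-\nu^\rho_n(f)|\le\omega_f(r)+2\|f\|_\infty\beta_n(r)$$
for every continuous $f$ and every $r$. Letting $n$ and then $r$ go to
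infinity shows that $\mu=\lim\nu^\rho_n$. Thus $\rho$ determines $\mu$.

\smallskip
{\em Surjectivity.} Given $\rho$, let $\mu$ be a weak limit of a
subsequence of the measures $\nu^\rho_N$. The symmetric difference of
$P_N(j)$ and $P_N(j)+\vec u$ lies in $(\partial P_N(j))^{+|\vec u|}$.
Translating $f$ by $\vec u$ therefore changes $\nu^\rho_N(f)$ by at most
$\|f\|_\infty\beta_N(|\vec u|)$, and so $\mu$ is invariant. By (c),
$\nu^\rho_N(E_n(i))=\rho_n(i)\Vol(P_n(i))$ for all $N>n$. Since $E_n(i)$
is open,
$$\rho^\mu_n(i)\Vol(P_n(i))=\mu(E_n(i))\le\rho_n(i)\Vol(P_n(i)).$$
Both sides sum to 1 over $i$, so equality holds and $\rho^\mu=\rho$.

\smallskip
{\em Patch frequencies.} Let $U$ be the interior of one tile of $P$, so
that (\ref{cylinder}) applies, and let $r$ be the diameter of $P$. The set
$X_{P,U}$ contains the disjoint sets $E_n(i,U+\vec z)$, one for each $i$
and each translate $P+\vec z\subset P_n(i)$. In any other tiling of
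$X_{P,U}$, the copy of $P$ at the origin is not contained in a single
$n$-supertile, so the origin is within $r$ of the boundary of its
$n$-supertile. By (b),
\begin{equation}\label{rate}
0\le\freq_\mu(P)-\sum_i\#\big(P\text{ in }P_n(i)\big)\rho^\mu_n(i)
\le\frac{\beta_n(r)}{\Vol(U)},
\end{equation}
which proves (\ref{formula}).
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Estimate (\ref{rate}) gives a rate of convergence in (\ref{formula})
that does not depend on $\mu$.
\item Primitivity was used only to find the tilings $\T_{n,i}$. As in
\cite{ILC}, it is enough that every supertile occurs in some tiling.
\end{enumerate}

\section{Spectral theory}

Fix $\vec\alpha\in\R^d$ and write
$e(\vec v)=\exp(2\pi i\,\vec\alpha\cdot\vec v)$. We call $\vec\alpha$ a
{\em topological eigenvalue} if there is a continuous $f:X\to S^1$ with
$f(\T-\vec v)=e(\vec v)f(\T)$ for all $\T$ and $\vec v$.

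\subsection{Topological eigenvalues}

Let $\vvv^n$ be the finite set of vectors $\vec v$ for which some
$(n+2)$-supertile contains $n$-supertiles $S$ and $S+\vec v$ of the same
type. Note that $0\in\vvv^n=-\vvv^n$. Put
$$\eta_n=\max_{\vec v\in\vvv^n}|e(\vec v)-1|.$$

Criteria of the following kind were proved for linearly recurrent systems
in \cite{BDM,CGM}, for all minimal Cantor systems in \cite{DFM}, and
recently for recognizable $S$-adic subshifts in \cite{BCE}. To prove
necessity, \cite{BDM,CGM,FS,DFM} all split the series by residue class and
by sign, and then construct, level by level, a pair of points that
realizes the chosen terms. To prove sufficiency, \cite{FS} uses a second
induction to decompose an arbitrary return vector, and then extends a
function from a dense orbit. The proof below needs none of these steps.
It also does without the van Hove hypothesis made in \cite{FS}.

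\begin{thm}[Frank and Sadun]\label{eigenvalues}
Suppose that $\rrr$ is strongly primitive and recognizable. Then
$\vec\alpha$ is a topological eigenvalue exactly when
$\sum_n\eta_n<\infty$.
\end{thm}

\begin{proof}
{\em Sufficiency.} Suppose that the series converges, and let
$\tau_n=\sum_{k\ge n-1}\eta_k$. Translating the patches listed in $\rrr$
changes neither $X$ nor $\vvv^n$. By strong primitivity we may position
them, one level after another, so that
$$P_n(1)\text{ itself is one of the $n$-supertiles of }P_{n+1}(j)
\qquad\text{for all $n\ge1$ and all $j$}.$$
Call $\vec x$ the {\em control point} of $P_n(i)+\vec x$, and let
$\Lambda_n(\T)$ be the set of control points of the $n$-supertiles of
$\T$. Then $\Lambda_{n+1}(\T)\subset\Lambda_n(\T)$.

Let $k\ge2$, and suppose that a $k$-supertile with control point $\vec x$
lies in a $(k+1)$-supertile with control point $\vec x'$. The latter
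contains both $P_{k-1}(1)+\vec x$ and $P_{k-1}(1)+\vec x'$. Hence
$\vec x-\vec x'\in\vvv^{k-1}$, and $|e(\vec x)-e(\vec x')|\le\eta_{k-1}$.
So for $n\ge2$, the value of $e$ at the control point of an $n$-supertile
is within $\tau_n$ of its value at the control point of any supertile
containing it. Any two $n$-supertiles of $\T$ lie in a common translate
of some $P_N(j)$, and therefore
$$|e(\vec x)-e(\vec y)|\le2\tau_n\qquad
\text{for all }\vec x,\vec y\in\Lambda_n(\T).$$
Since the sets $\Lambda_n(\T)$ are nested and $\tau_n\to0$, the limit
$$f(\T)=\lim_{n\to\infty}e(-\vec x_n),\qquad\vec x_n\in\Lambda_n(\T),$$
exists and is independent of the points chosen. Moreover,
$|f(\T)-e(-\vec x)|\le2\tau_n$ for every $\vec x\in\Lambda_n(\T)$.

From $\Lambda_n(\T-\vec v)=\Lambda_n(\T)-\vec v$ we get
$f(\T-\vec v)=e(\vec v)f(\T)$. If $\T_k\to\T$, then by recognizability a
point of $\Lambda_n(\T)$ is a limit of points of $\Lambda_n(\T_k)$. Thus
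$\limsup_k|f(\T_k)-f(\T)|\le4\tau_n$ for every $n\ge2$, and $f$ is
continuous.

\smallskip
{\em Necessity.} Let $f$ be an eigenfunction. Write $\|\vec v\|$ for the
distance from $\vec\alpha\cdot\vec v$ to $\Z$, so that
$4\|\vec v\|\le|e(\vec v)-1|\le2\pi\|\vec v\|$. Let $\www^n$ be the set of
all $\vec w$ for which some tiling has $n$-supertiles $S$ and $S+\vec w$
of the same type, and put
$$\theta_n=\sup_{\vec w\in\www^n}\|\vec w\|.$$

First, $\theta_n\to0$. Indeed, given $r$, the 1-supertiles of a tiling
that meet $B_r$ lie in a translate of some $P_N(j)$. By strong
primitivity, every $n$-supertile $S$ with $n>N$ then covers a ball
$B_r+\vec x$. If $S$ and $S+\vec w$ belong to $\T$, then $\T-\vec x$ and
$\T-\vec x-\vec w$ share a patch covering $B_r$, and so
$|e(\vec w)-1|\le\omega_f(r)$.

Second, for $n\ge1$,
\begin{equation}\label{inclusion}
\vvv^n+\www^{n+3}\subset\www^n.
\end{equation}
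To see this, let $\vec v\in\vvv^n$, and let $S$ and $S+\vec w$ be
$(n+3)$-supertiles of the same type in $\T$. Since $S$ contains every type
of $(n+2)$-supertile, it contains $n$-supertiles $A$ and $A+\vec v$ of the
same type. Then $A$ and $A+\vec v+\vec w$ are both $n$-supertiles of $\T$.

Now take $n$ large enough that $\theta_n\le1/4$, and let $\vec v\in\vvv^n$
and $\vec w\in\www^{n+3}$. By (\ref{inclusion}), the vectors $\vec v$,
$\vec w$ and $\vec w\pm\vec v$ all belong to $\www^n$. Absolute values add
for two numbers of the same sign in $[-1/4,1/4]$, and their sum stays in
$[-1/2,1/2]$. Hence
$$\|\vec v\|+\|\vec w\|=\max_\pm\|\vec w\pm\vec v\|\le\theta_n.$$
Taking suprema over $\vec v$ and $\vec w$ gives
\begin{equation}\label{telescope}
\eta_n\le2\pi(\theta_n-\theta_{n+3})
\end{equation}
for all large $n$. The right hand side telescopes, so $\sum_n\eta_n$
converges.
\end{proof}

\noindent{\bf Remarks.}
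\begin{enumerate}
\item The ingredients of the first half have precedents. Nested control
points appear in \cite[Section 3.6]{FS}, where they are used to define
towers. Placing all of them in supertiles of one type is the tiling analog
of a standard normalization of Kakutani-Rokhlin partitions \cite{HPS},
called (KR6) in \cite{BDM}. Eigenfunctions are obtained as uniform limits
of phases in \cite{BDM,BCE}, among other places.
\item Inclusion (\ref{inclusion}) is the geometric observation behind the
inductive step of \cite[Lemma 4.3]{FS}. The simplification comes from
applying it once to the whole set $\www^{n+3}$. The supremum
$\theta_{n+3}$ then accounts for all higher levels, and no subseries has
to be selected or realized in a tiling.
\end{enumerate}

\end{document}
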